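# A switching proof of the logarithmic singularity in the four-point function of critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia and Feng proved that the four-point function of the percolation spin field has a logarithmic singularity when two points collide. We give a short lattice proof. It rests on exchanging the outer parts of two independent configurations, and on Harris' inequality. It also yields the next term of the expansion, with a power-saving error.

## 1. The result

Colour the sites of the triangular lattice of mesh $\delta$ black or white, independently and with equal probability. Give each black cluster an independent uniform sign. Let $\sigma_x$ be the sign of the cluster of $x$, with $\sigma_x=0$ if $x$ is white. Then

$$\langle\sigma_{x_1}\sigma_{x_2}\sigma_{x_3}\sigma_{x_4}\rangle=P(1234)+P(12|34)+P(13|24)+P(14|23),\tag{1}$$

where each term is the probability that the black clusters partition the four points as indicated.

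Let $\pi_\delta$ be the probability of a black path from $0$ to the unit circle. Suppose the lattice points converge to distinct points $x_i\in\mathbb C$ as $\delta\to0$. Camia [C, Theorem 1.1, Remark 1.3, Theorem 1.5 and its proof] established the following.

**(F0)** For some $C_1>0$, we have $\pi_\delta^{-2}P(x_1\leftrightarrow x_2)\to\sqrt{C_1}\,|x_1-x_2|^{-5/24}$. Each term of (1), multiplied by $\pi_\delta^{-4}$, converges. Under a Möbius map $\varphi$, each limit is multiplied by $\prod_i|\varphi'(x_i)|^{-5/48}$.

Let $G(x_1,\dots,x_4)$ be the limit of $\pi_\delta^{-4}\langle\sigma_{x_1}\cdots\sigma_{x_4}\rangle$, and put

$$q=\frac{(x_1-x_2)(x_3-x_4)}{(x_1-x_3)(x_2-x_4)}.$$

**Theorem.** *There are constants $C_2>0$, $C_0\in\mathbb R$ and $c>0$ such that, as $q\to0$,*

$$G=\frac{C_1}{|x_1-x_2|^{5/24}|x_3-x_4|^{5/24}}\left[1+|q|^{5/4}\Big(C_2\log\frac1{|q|}+C_0+O(|q|^c)\Big)\right].$$

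*In particular, for $x\notin\{x_3,x_4\}$,*

$$\lim_{x_1,x_2\to x}\frac{G-C_1|x_1-x_2|^{-5/24}|x_3-x_4|^{-5/24}}{|x_1-x_2|^{25/24}\,\big|\log|x_1-x_2|\big|}=\frac{C_1C_2\,|x_3-x_4|^{25/24}}{|x-x_3|^{5/4}|x-x_4|^{5/4}}.\tag{2}$$

### Previous work

Formula (2) is the main theorem of Camia and Feng [CF2, Theorem 1.1], announced in [CF1]. In [CF3] they sketch how their method gives the constant $C_0$, with error $o(1)$. Cai [Cai] computed the *boundary* four-point function exactly, and notes that his method does not apply to four points in the bulk. I know of no other proof of (2).

The proof in [CF2] splits a covariance into dyadic scales and finds the limiting contribution of each scale. It uses:

- several adaptations of the four-arm couplings of Garban, Pete and Schramm [GPS];
- sharp four-arm asymptotics, obtained from convergence to multiple SLE and Zhan's two-curve Green's function [Z];
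- scaling limits of a number of auxiliary conditional probabilities;
- a limiting colour symmetry, to show that $C_2>0$.

### What is new

The proof below needs none of these four ingredients. It uses only classical RSW theory, (F0), and the value $5/4$ of the four-arm exponent, on which [CF2] also relies. The scaling limit is taken once, at the end. The power-saving error is also new.

We study the ratio

$$k=\frac{\operatorname{Cov}(1_{x_1\leftrightarrow x_2},1_{x_3\leftrightarrow x_4})}{P(13|24)+P(14|23)}.$$

A switching involution shows that $k$ is, up to a small error, a function of $(x_1,x_2)$ plus a function of $(x_3,x_4)$. A scale-invariant function of this kind is a multiple of a logarithm plus a constant. Harris' inequality shows that $k$ is unbounded, so the multiple is positive.

The ratio $k$ is essentially the observable whose logarithmic growth was predicted by Vasseur, Jacobsen and Saleur [VJS]. The dyadic decomposition in Section 4 is that of [CF2]. The involution is modelled on the tail-swapping proof of the Lindström–Gessel–Viennot lemma [GV], and takes the place of the couplings of [GPS]. The use of Harris' inequality in Section 5 was suggested by Gladkov's inequality [Gl].

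## 2. Notation and standard facts

We work on $\mathbb T=\mathbb Z+e^{i\pi/3}\mathbb Z$. Let $B_t$ and $L_t$ be the sets of sites at graph distance at most $t$ and exactly $t$ from $0$. Let $A(s,t)=B_t\setminus B_s$. Radii of these balls and annuli are powers of $2$, larger than an absolute constant. The positive constants $c,C$ may change from line to line.

A *cluster of $D$* is a component of the black sites of $D$. We write $X\rightrightarrows Y$ *in $D$* if at least two clusters of $D$ meet both $X$ and $Y$. By default $D=\mathbb T$.

A *crossing cluster* of $A(s,t)$ is a cluster of $A(s,t)$ meeting $L_{s+1}$ and $L_t$. Let $\mathcal A(s,t)$ be the event that there are at least two, and let $\alpha(s,t)$ be its probability. This is the alternating four-arm event. For $t\le s$ it is the sure event.

We use Harris' inequality, the RSW theorem, the resulting one-arm bound $C(s/t)^c$, and the following facts ([K], [SW]; see [N, Sections 4–5]).

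- **(F1)** $\alpha(s,t)\alpha(t,S)\asymp\alpha(s,S)$ for $s\le t\le S$, and $\alpha(s,2s)\ge c$.
- **(F2)** $A(s,t)$ has three or more crossing clusters with probability at most $C(s/t)^c\alpha(s,t)$. This follows from Reimer's inequality and the one-arm bound.
- **(F3)** In a lattice half-plane, three disjoint monochromatic arms run from distance $s$ to distance $t$ around a given boundary point with probability at most $C(s/t)^2$.
- **(F4)** For fixed large $s$, $\alpha(s,t)=t^{-5/4+o(1)}$ as $t\to\infty$.

If $U$ is a conditional probability of an event $E$, then $P(E,U<\varepsilon)=\mathbb E[U;U<\varepsilon]$. Hence

$$P(E,\ U<\varepsilon)\le\varepsilon P(U>0),\qquad P(U\ge\varepsilon)\ge P(E)-\varepsilon P(U>0).\tag{3}$$

We place the four points at sites $u,-u,v,-v$ and set

$$f=1_{u\leftrightarrow-u},\qquad g=1_{v\leftrightarrow-v},\qquad h=1_{\{\pm u\}\rightrightarrows\{\pm v\}},$$

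$$H(u,v)=\mathbb Eh,\qquad k(u,v)=\operatorname{Cov}(f,g)/H(u,v).$$

Then (1) becomes

$$\langle\sigma_u\sigma_{-u}\sigma_v\sigma_{-v}\rangle=\mathbb Ef\,\mathbb Eg+H\,(1+k).\tag{4}$$

Let $r=r(u)$ be the least power of $2$ that is at least $2|u|$. Let $R=R(v)$ be the greatest power of $2$ that is at most $|v|/4$. We assume $R\ge2^{10}r$.

Let $e_u$ indicate that each of $\pm u$ has a black path to graph distance $\lfloor|u|/2\rfloor$ from itself, and put $p_u=\mathbb Ee_u$. Then $e_u$ depends only on $B_r$, and $e_v$ only on $B_R^c$. We have $f\le e_u$ and $g\le e_v$. By RSW, $\mathbb Ef\asymp p_u$ and $\mathbb Eg\asymp p_v$.

For $r\le t\le R$, let $a_u(t)$ indicate that $\{\pm u\}\rightrightarrows L_t$ in $B_t$. Let $b_v(t)$ indicate that $\{\pm v\}\rightrightarrows L_{t+1}$ in $B_t^c$. Then

$$a_u(t)\le e_u1_{\mathcal A(r,t)},\qquad b_v(t)\le 1_{\mathcal A(t,R)}e_v,\qquad h\le a_u(t)b_v(t).\tag{5}$$

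The next two lemmas are forms of Kesten's classical extension of arms. For completeness they are proved in Section 7.

**Lemma 1 (gluing).** *For each $\varepsilon>0$ there is $c(\varepsilon)>0$ such that the following holds for all large $\rho$. Let $X\subset B_\rho$ and $Y\subset B_{16\rho}^c$. Let $\eta$ be a colouring of $B_\rho$, and $\xi$ a colouring of $B_{16\rho}^c$ with no infinite black cluster. If*

$$P(X\rightrightarrows L_{2\rho}\text{ in }B_{2\rho}\mid\eta)\ge\varepsilon\quad\text{and}\quad P(Y\rightrightarrows L_{8\rho+1}\text{ in }B_{8\rho}^c\mid\xi)\ge\varepsilon,$$

*then $P(X\rightrightarrows Y\mid\eta,\xi)\ge c(\varepsilon)$.*

**Lemma 2.** $H(u,v)\asymp p_up_v\,\alpha(r,R)$.

## 3. Switching

Let $K\ge32$ be a power of $2$. A colouring has a *neck at $\rho$* if $\mathcal A(\rho/K,K\rho)$ occurs and each of the *halves* $A(\rho/K,\rho)$ and $A(\rho,K\rho)$ has at most two crossing clusters.

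Let $I$ indicate that two distinct crossing clusters of the inner half are connected in $B_\rho$. Let $O$ indicate that two distinct crossing clusters of the outer half are connected in $B_\rho^c$. Thus $I$ depends only on $B_\rho$, and $O$ only on $B_\rho^c$. For our events, these two bits are all that passes through a neck.

**Lemma 3.** *Suppose there is a neck at $\rho$, with $r\le\rho/K$ and $K\rho\le R$. Let $f^{\rm in}$ indicate $u\leftrightarrow-u$ in $B_\rho$, and let $g^{\rm out}$ indicate $v\leftrightarrow-v$ in $B_\rho^c$. Writing $a_u=a_u(\rho)$ and $b_v=b_v(\rho)$, we have*

$$f=f^{\rm in}+a_uO,\qquad g=g^{\rm out}+b_vI,\qquad h=a_ub_v,\qquad a_uI=b_vO=0.$$

*Proof.* The annulus $A(\rho/K,K\rho)$ has exactly two crossing clusters $\Gamma_1,\Gamma_2$, and each contains exactly one crossing cluster of each half. We claim that $\Gamma_1\leftrightarrow\Gamma_2$ if and only if $I=1$ or $O=1$.

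The "if" direction is clear. Conversely, take a shortest black path from $\Gamma_1$ to $\Gamma_2$. Its interior avoids $\Gamma_1\cup\Gamma_2$. So the interior begins and ends outside the annulus, and crosses neither half. The path therefore either lies in $B_\rho$ with both ends on $L_{\rho/K+1}$, or lies in $B_\rho^c$ with both ends on $L_{K\rho}$. Its ends belong to the two crossing clusters of the corresponding half, which proves the claim.

If $a_u=0$, then $f=f^{\rm in}$. If $a_u=1$, then $u$ and $-u$ are joined in $B_\rho$ to the two crossing clusters of the inner half, one to each, and $I=f^{\rm in}=0$. The claim gives $f=O$. The argument for $g$ is the same. Finally, if $a_u=b_v=1$, then $I=O=0$, so $h=1$. The converse is in (5). ∎

Let $\omega,\omega'$ be independent colourings. Their four *hybrids at $\rho$* agree with $\omega$ or $\omega'$ on $B_\rho$, and with $\omega$ or $\omega'$ on $B_\rho^c$. Call $\rho$ a *switch* if all four hybrids have a neck at $\rho$.

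In an annulus $A(s,S)$ we consider the radii $\rho_j=sK^{2j-1}$ with $j\ge1$ and $K\rho_j\le S$. The annuli $A(\rho_j/K,K\rho_j)$ are disjoint. Let $N(s,S)$ be the event that $\omega,\omega'\in\mathcal A(s,S)$ and no $\rho_j$ is a switch.

**Lemma 4.** *One can choose $K$ so that $P(N(s,S))\le C(s/S)^c\alpha(s,S)^2$ for all $S\ge s$.*

*Proof.* First let $S=sK^{2n}$ and write $\mathcal A=\mathcal A(s,S)$. Let $Q$ be the law of $(\omega,\omega')$ conditioned on $\omega,\omega'\in\mathcal A$. Let $N_j$ be the event that none of $\rho_1,\dots,\rho_j$ is a switch. We show that $Q(N_n)$ can be made arbitrarily small. In doing so, constants do not depend on $K$ or $n$.

Fix a small $\varepsilon>0$ and let $\rho=\rho_j$. Let $\eta,\eta'$ be the restrictions of $\omega,\omega'$ to $B_{\rho/16}$. They determine $N_{j-1}$. With $\xi$ denoting a colouring of $B_\rho^c$, put

$$U(\eta)=P(\mathcal A(s,\rho/8)\mid\eta),\qquad V(\xi)=P(\mathcal A(\rho/2,S)\mid\xi).$$

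By (3), independence and (F1),

$$Q(U(\eta)<\varepsilon)\le\frac{\varepsilon\,\alpha(s,\rho/16)\,\alpha(\rho/8,S)}{\alpha(s,S)}\le C\varepsilon,$$

$$P(V\ge\varepsilon)\ge\alpha(\rho/2,S)-\varepsilon\alpha(\rho,S)\ge c\,\alpha(\rho,S).$$

Let $W$ be the event that all four hybrids at $\rho$ lie in $\mathcal A$. Given both colourings of $B_\rho$, it imposes the same condition on each of the two independent colourings of $B_\rho^c$. Its conditional probability is therefore a square, and Jensen's inequality gives

$$P(W\mid\eta,\eta')\ge\Big(\mathbb E_\xi\big[P(\mathcal A\mid\eta,\xi)\,P(\mathcal A\mid\eta',\xi)\big]\Big)^2.$$

Suppose $U(\eta),U(\eta')\ge\varepsilon$. Apply Lemma 1 at radius $\rho/16$, with $X=L_{s+1}$, $Y=L_S$ and all sites outside $A(s,S)$ made white. It bounds the right side below by $c_\varepsilon\alpha(\rho,S)^2$. Since $P(\omega,\omega'\in\mathcal A\mid\eta,\eta')\le\alpha(\rho,S)^2$, we get $Q(W\mid\eta,\eta')\ge c_\varepsilon$.

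On $W$, the radius $\rho$ is a switch unless $\omega$ or $\omega'$ has three crossing clusters in one of the halves. By (F1) and (F2), that exception has $Q$-probability at most $CK^{-c}$. Therefore

$$Q(N_{j-1})-Q(N_j)\ge c_\varepsilon\big(Q(N_{j-1})-C\varepsilon\big)-CK^{-c}.$$

Summing over $j\le n$ and using $Q(N_{j-1})\ge Q(N_n)$ gives

$$Q(N_n)\le C\varepsilon+(n^{-1}+CK^{-c})/c_\varepsilon.$$

Given $\theta>0$, choose $\varepsilon$, and then $K$ and $n$, to make this at most $\theta$.

For general $S$, cut $A(s,S)$ into $\ell$ annuli of ratio $K^{2n}$, followed by one of smaller ratio. Independence and (F1) give $P(N(s,S))\le(C'\theta)^\ell\alpha(s,S)^2$, with $C'$ absolute. Take $\theta=1/(2C')$. ∎

Say that a bounded function $M$ of the colouring has *weight at most $m$ on $A(s,S)$* if $|M|\le1_{\mathcal A(s,S)}Z$, where $Z\ge0$ does not depend on the colours in $A(s,S)$ and $\alpha(s,S)\,\mathbb EZ\le m$.

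**Lemma 5 (switching).** *For $i,j\in\{1,2\}$, let $M_{ij}$ have weight at most $m_{ij}$ on $A(s,S)$. Suppose that for each $\rho$ with $Ks\le\rho\le S/K$ there are functions $\phi_i$ of the colours in $B_\rho$, and $\psi_j$ of the colours in $B_\rho^c$, such that $M_{ij}=\phi_i\psi_j$ whenever there is a neck at $\rho$. Then*

$$|\mathbb EM_{11}\,\mathbb EM_{22}-\mathbb EM_{12}\,\mathbb EM_{21}|\le C(s/S)^c\,(m_{11}m_{22}+m_{12}m_{21}).$$

*Proof.* If one of $\rho_1,\rho_2,\dots$ is a switch, let $\rho$ be the first, and exchange $\omega$ and $\omega'$ outside $B_\rho$. Afterwards $\rho$ is still the first switch, so this is a measure-preserving involution. By the factorization, it turns $M_{11}(\omega)M_{22}(\omega')$ into $M_{12}(\omega)M_{21}(\omega')$.

These two products therefore have the same expectation on the event that a switch exists. On its complement they contribute at most

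$$P(N(s,S))\,(\mathbb EZ_{11}\,\mathbb EZ_{22}+\mathbb EZ_{12}\,\mathbb EZ_{21})$$

in absolute value. Apply Lemma 4. ∎

## 4. Mixed differences are small

Take sites $u,u',v,v'$, and put $s=\max(r(u),r(u'))$ and $S=\min(R(v),R(v'))$. Write

$$\Delta F=F(u,v)-F(u,v')-F(u',v)+F(u',v').$$

**Proposition 6.** *If $S/s$ is large enough, then $|\Delta\log H|+|\Delta k|\le C(s/S)^c$. Also $|k(u,v)|\le C\log(R/r)$.*

*Proof.* By (5), (F1) and Lemma 2, $h$ has weight at most $CH$ on every subannulus of $A(r,R)$. At a neck, $h=a_ub_v$. So Lemma 5 gives

$$|H(u,v)H(u',v')-H(u,v')H(u',v)|\le C(s/S)^c\big(H(u,v)H(u',v')+H(u,v')H(u',v)\big).$$

This is the bound on $\Delta\log H$.

For $r\le t\le R$, let $f^t$ indicate $u\leftrightarrow-u$ in $B_t$, and let $g_t$ be the average of $g$ over the colours in $B_t$. Set $f^{r/2}=0$, $f^{2R}=f$ and $g_{2R}=\mathbb Eg$. For $t=r,2r,\dots,2R$, define

$$T_t=(f^t-f^{t/2})(g-g_t),\qquad\tau_t(u,v)=\mathbb ET_t/H(u,v).$$

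Since $g_t$ has mean $\mathbb Eg$ and is independent of $f^t-f^{t/2}$, we have $k=\sum_t\tau_t$.

For $t>r$, we have $0\le f^t-f^{t/2}\le a_u(t/2)$. For $t\le R$, we have $|g-g_t|\le b_v(t)$, because the colours in $B_t$ can affect $g$ only when $b_v(t)=1$. Hence for all $t$, including the two extreme values,

$$|T_t|\le e_u\,1_{\mathcal A(r,t/2)}\,1_{\mathcal A(t,R)}\,(e_v+p_v).$$

So $T_t$ has weight at most $CH$ on every subannulus of $A(r,t/2)$ or $A(t,R)$. Also $|\tau_t|\le C$, which gives the bound on $|k|$.

*Small scales: $t\le\sqrt{sS}$.* A neck in $A(t,S)$ is unaffected by recolouring $B_t$. Let $I_t$ be the average of $I$ over the colours in $B_t$. At such a neck, Lemma 3 gives

$$T_t=\big[(f^t-f^{t/2})(I-I_t)\big]\cdot b_v,\qquad h=a_u\cdot b_v.$$

Apply Lemma 5 on $A(t,S)$, with rows $T_t,h$ and columns $v,v'$. Dividing by $H(u,v)H(u,v')$ gives

$$|\tau_t(u,v)-\tau_t(u,v')|\le C(t/S)^c.\tag{6}$$

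*Large scales: $t>\sqrt{sS}$.* A neck in $A(s,t/2)$ is unaffected by making all sites outside $B_t$ or $B_{t/2}$ white. Let $O^t$ be the value of $O$ after whitening $B_t^c$, with the convention $O^{2R}=O$. At such a neck, Lemma 3 gives $f^t-f^{t/2}=a_u(O^t-O^{t/2})$ and $a_ug=a_ug^{\rm out}$. Thus

$$T_t=a_u\cdot\big[(O^t-O^{t/2})(g^{\rm out}-g_t)\big],\qquad h=a_u\cdot b_v.$$

Apply Lemma 5 on $A(s,t/2)$, with rows $u,u'$ and columns $T_t,h$. This gives

$$|\tau_t(u,v)-\tau_t(u',v)|\le C(s/t)^c.\tag{7}$$

The range of small scales does not depend on the choice of $v$ or $v'$. The range of large scales does not depend on the choice of $u$ or $u'$. So $\Delta k$ is a signed sum of the differences (6), for $u$ and for $u'$, and the differences (7), for $v$ and for $v'$. The geometric series sum to at most $C(s/S)^{c/2}$. ∎

## 5. The ratio is unbounded

**Proposition 7.** $k(u,v)\ge c\log(R/r)-C$.

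*Proof.* The main point is that $g+h$ is increasing. Indeed, it is the indicator of

$$\{v\leftrightarrow-v\}\ \cup\ \{u\leftrightarrow v,\ -u\leftrightarrow-v\}\ \cup\ \{u\leftrightarrow-v,\ -u\leftrightarrow v\}.$$

For $\Lambda\subset\mathbb T$, put $D(\Lambda)=\mathbb E[\mathbb E(f\mid\omega_\Lambda)\,\mathbb E(g\mid\omega_\Lambda)]$. Harris' inequality shows that $D$ increases with $\Lambda$. Also $D(\mathbb T)-D(\emptyset)=\operatorname{Cov}(f,g)$. It therefore suffices to find a constant $K$, chosen afresh here, such that

$$D(B_S)-D(B_s)\ge cH\qquad\text{whenever } r\le s,\quad S=2K^2s,\quad 2S\le R.\tag{8}$$

Put $\rho=2Ks$. Write $\omega=(\eta,\zeta,\beta,\xi)$ for the colours on $B_s$, $A(s,2s)$, $A(2s,S)$ and $B_S^c$ respectively. Let $\tilde\omega=(\eta,\zeta,\beta,\tilde\xi)$, where $\tilde\xi$ is an independent copy of $\xi$. A subscript $\zeta$ means averaging over $\zeta$ only. Then

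$$D(B_S)-D(B_s)\ge D(B_S)-D(B_S\setminus A(s,2s))=\mathbb E\big[\operatorname{Cov}_\zeta(f(\tilde\omega),g(\omega))\big].$$

The covariance inside is always nonnegative, by Harris' inequality.

Suppose there is a neck at $\rho$ and $O(\tilde\omega)=0$. This condition involves only $\beta$ and $\tilde\xi$. By Lemma 3, $f(\tilde\omega)=f^{\rm in}$. Moreover $f^{\rm in}h(\omega)=0$. Harris' inequality for $f^{\rm in}$ and $g+h$ then gives

$$\operatorname{Cov}_\zeta(f^{\rm in},g)\ge-\operatorname{Cov}_\zeta(f^{\rm in},h)=\mathbb E_\zeta f^{\rm in}\;\mathbb E_\zeta h.$$

Put $U=\mathbb E[a_u(2s)\mid\eta]$ and $V=P(\mathcal A(\rho,2S)\mid\beta)$. RSW and Harris' inequality give two bounds.

- We have $\mathbb E_\zeta f^{\rm in}\ge cU$. Indeed, both of $\pm u$ are connected to $L_{2s}$ with conditional probability at least $U$. A black circuit around $A(s,2s)$ then joins them.
- At a neck, $P(O=0\mid\beta)\ge cV$. Indeed, with conditional probability at least $V$, the two crossing clusters of $A(\rho,S)$ are not connected in $A(\rho,2S)$. This event is decreasing, and together with a white circuit around $A(S,2S)$ it forces $O=0$.

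Consequently

$$D(B_S)-D(B_s)\ge c\,\mathbb E\big[h\,UV\,1_{\text{neck at }\rho}\big].$$

By (3), (5), (F1), (F2) and Lemma 2,

$$\begin{aligned}
P(h=1,\ \text{no neck at }\rho)&\le CK^{-c}H,\\
P(h=1,\ U<\varepsilon)&\le\varepsilon\,p_up_v\,\alpha(r,s)\alpha(2s,R)\le C\varepsilon H,\\
P(h=1,\ V<\varepsilon)&\le\varepsilon\,p_up_v\,\alpha(r,\rho)\alpha(\rho,S)\alpha(2S,R)\le C\varepsilon H.
\end{aligned}$$

Choose $K$ large and $\varepsilon$ small, so that these sum to at most $H/2$. Then $D(B_S)-D(B_s)\ge c\varepsilon^2H/2$, which is (8). ∎

## 6. Proof of the theorem

Let $u/n\to x$ and $v/n\to y$ as $n\to\infty$. Here $z=x/y$ satisfies $0<|z|\le z_0$, for a small constant $z_0$. By (F0) and Lemma 2, the limits

$$\mathsf H(z)=\lim\frac{H(u,v)}{\mathbb Ef\,\mathbb Eg}>0,\qquad\mathsf k(z)=\lim k(u,v)$$

exist and depend only on $z$.

Let $F$ be either $\log\mathsf H$ or $\mathsf k$. By Lemma 2, (F1) and Proposition 6, $F$ is bounded on compact subsets of $\{0<|z|\le z_0\}$. For $0<|w|,|w'|\le1$, apply Proposition 6 to sites $u,u',v,v'$ nearest to $nz$, $nzw$, $n$, $n/w'$. The factors $\mathbb Ef$ and $\mathbb Eg$ cancel in the mixed difference, so in the limit

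$$|F(zww')-F(zw')-F(zw)+F(z)|\le C|z|^c.$$

By Cauchy's criterion, $\lambda(w)=\lim_{z\to0}(F(zw)-F(z))$ exists, and

$$|F(zw)-F(z)-\lambda(w)|\le C|z|^c.\tag{9}$$

The function $\lambda$ is locally bounded and satisfies $\lambda(ww')=\lambda(w)+\lambda(w')$. It therefore vanishes on the unit circle and is a multiple of $\log|w|$. Now (9) says that $F-\lambda$ converges at $0$, with error $O(|z|^c)$. So there are real constants $\gamma,\kappa,\kappa_0$ and $\mu>0$ with

$$\mathsf H(z)=\mu|z|^\gamma\big(1+O(|z|^c)\big),\qquad\mathsf k(z)=\kappa\log\frac1{|z|}+\kappa_0+O(|z|^c).$$

Proposition 7 gives $\kappa>0$.

To identify $\gamma$, take $u=2^{m-1}$ and $v=2^{m+j+2}$ in Lemma 2. For each large $j$ and all $m\ge m_0(j)$, we get $\alpha(2^m,2^{m+j})\asymp2^{-\gamma j}$, with constants independent of $j$. By (F1),

$$\alpha(2^m,2^{m+j\ell})=2^{-\gamma j\ell+O(\ell)}.$$

Letting $\ell\to\infty$ and using (F4) gives $|\gamma-5/4|\le C/j$. Hence $\gamma=5/4$.

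The points $(z,-z,1,-1)$ have cross-ratio $q=-4z/(1-z)^2$. So any four points with small cross-ratio are a Möbius image of such a quadruple, with $z=-q/4+O(q^2)$. By (F0) and (4),

$$\frac{G(x_1,\dots,x_4)}{C_1|x_1-x_2|^{-5/24}|x_3-x_4|^{-5/24}}=1+\mathsf H(z)\big(1+\mathsf k(z)\big).$$

After decreasing $c$, this is the stated expansion, with $C_2=4^{-5/4}\mu\kappa>0$. Formula (2) follows because

$$\frac{|q|}{|x_1-x_2|}\to\frac{|x_3-x_4|}{|x-x_3|\,|x-x_4|}\qquad\text{as }x_1,x_2\to x.\qquad∎$$

## 7. Proofs of the two classical lemmas

The argument is Kesten's [K], in the interface form used in [SS, Appendix] and [GPS].

**Proof of Lemma 1.** Regard sites as hexagonal tiles.

*Exploration.* In $A(\rho,2\rho)$, reveal $L_{\rho+1}$. Trace every black–white interface that starts on the inner boundary until it hits either boundary, revealing the tiles beside it. Call the endpoints on the outer boundary *tips*.

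If there are tips, the interfaces cut the annulus into Jordan domains. The revealed tiles in each domain form a connected set of one colour, because every colour change on the inner boundary starts an interface. Call this set the *lining* of the domain. Each arc between consecutive tips belongs to one domain. A monochromatic path in the annulus stays in one domain, so its excursions from $L_{\rho+1}$ can be rerouted through the lining.

Suppose $X\rightrightarrows L_{2\rho}$ in $B_{2\rho}$. The two clusters are separated by a white path in $B_{2\rho}$ with both ends on $L_{2\rho}$, and this path must visit $B_\rho$. So there are four arcs in cyclic order, with linings $P_1,\dots,P_4$, such that, using only $B_\rho$ and revealed tiles:

- $P_1$ and $P_3$ are black and are joined to $X$ by black paths;
- $P_2$ and $P_4$ are white and are joined to each other by a white path.

Explore $A(8\rho,16\rho)$ from its outer boundary in the same way. If $Y\rightrightarrows L_{8\rho+1}$ in $B_{8\rho}^c$, we obtain linings $P_1',\dots,P_4'$ with the corresponding properties for $Y$.

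*Separation.* Suppose an exploration has at least four tips, two of them within distance $\delta\rho$. Then three consecutive linings give three disjoint arms from distance $C\delta\rho$ to distance $\rho/2$ around a boundary point.

Within distance $2\delta^{1/4}\rho$ of the six corners, this has probability at most $C\delta^c$ by the one-arm bound. Elsewhere the arms lie in a lattice half-plane up to distance $\delta^{1/4}\rho$. There, (F3) and a union bound give probability at most $C\delta^{-1}(\delta^{3/4})^2$.

Fix $\delta=\delta(\varepsilon)$ small. With probability at least $\varepsilon^2/4$, both explorations produce linings as above and have tips at least $\delta\rho$ apart. Condition on such an outcome.

*Joining.* Draw four disjoint corridors across $A(2\rho,8\rho)$, the $i$th running from the arc of $P_i$ to the arc of $P_i'$. At each end, let the corridor pass through its arc within distance $\delta\rho/3$ of the arc's clockwise tip. Let it then make a half-turn around that tip inside the explored annulus, stopping at the neighbouring arc. The corridors can be chosen with width at least $c(\delta)\rho$ and length at most $C(\delta)\rho$.

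Colour the unrevealed tiles according to an independent colouring $\omega^*$ of $\mathbb T$. By RSW, with probability at least $c(\delta)$, every corridor $i$ is crossed lengthwise in $\omega^*$ by a path of the colour of $P_i$.

This path must cross an interface in each half-turn. It therefore contains a run of unrevealed tiles that crosses $A(2\rho,8\rho)$ and is bordered by a revealed tile at each end. The run enters the explored annuli only through the arcs of $P_i$ and $P_i'$, and it crosses no traced interface. So it joins $P_i$ to $P_i'$.

We now have two black paths from $X$ to $Y$, through corridors 1 and 3. We also have a closed white path that goes out through corridor 2, returns through corridor 4, and otherwise avoids $A(2\rho,8\rho)$. It separates the two black paths, so $X\rightrightarrows Y$. ∎

**Proof of Lemma 2.** The upper bound follows from (5).

Let $U(\eta)$ and $V(\xi)$ be the two conditional probabilities in the hypothesis of Lemma 1. If $\mathbb EU\ge cP(U>0)$ and $\mathbb EV\ge cP(V>0)$, then (3) and Lemma 1, with $\varepsilon=c/2$, give

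$$P(X\rightrightarrows Y)\ge c'\,\mathbb EU\,\mathbb EV.\tag{10}$$

By RSW and Harris' inequality, $\mathbb Ea_u(2r)\ge cp_u$ and $\mathbb Eb_v(R/2)\ge cp_v$. In each case, extend the two black arms in disjoint regions and separate them by a white path in a third region.

First apply (10) with $\rho=r$, $X=\{\pm u\}$ and $Y=L_t$, where $t\ge32r$ and $B_t^c$ is made white. Its hypotheses hold because $P(U>0)\le p_u$, $\mathbb EV=\alpha(8r,t)$ and $P(V>0)\le\alpha(16r,t)$. Together with (5), this gives $\mathbb Ea_u(t)\asymp p_u\alpha(r,t)$.

Then apply (10) with $\rho=R/16$, $X=\{\pm u\}$ and $Y=\{\pm v\}$. Its hypotheses hold because $\mathbb EU=\mathbb Ea_u(R/8)$, $P(U>0)\le\mathbb Ea_u(R/16)$, $\mathbb EV=\mathbb Eb_v(R/2)$ and $P(V>0)\le p_v$. This gives $H\ge c\,p_up_v\,\alpha(r,R)$. ∎
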